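# Symmetry Detection of Algebraic Hypersurfaces in Quasi-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, in every fixed dimension $d$, all Euclidean symmetries of a real algebraic hypersurface of degree $m$, and all congruences between two such hypersurfaces, can be computed deterministically in $\tilde O(m^d)$ arithmetic operations. Up to logarithmic factors, this is the number of coefficients of the input. No genericity, smoothness or irreducibility is assumed. The method extends to real algebraic sets of any codimension, and it solves the orbit problem for real forms under any fixed compact group of orthogonal matrices in quasi-linear time. It rests on a family of quadratic covariants that halve the degree of a form, and that cannot all be invariant under a group unless the orbit of the form spans a space of bounded dimension.

## 1. Introduction

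Deciding whether two shapes are congruent, and finding the symmetries of a single shape, are basic tasks in Geometric Design, Computer Vision and Computer Algebra. For finite point sets, optimal algorithms were found in dimension three [AMWW] and later in dimension four [KR]. For algebraic shapes, progress has come one class at a time. Alcázar, Hermoso and Muntingh [AHM] used curvature and torsion to detect the symmetries of a rational space curve of degree $m$ in $\tilde O(m^5)$ operations, and rational surfaces are treated in [HJS, AHCG].

Most algebraic curves and surfaces, however, have no rational parametrization and are known only through their equations. Implicit plane curves were studied in [LR] using a complex coordinate, in [ALV19] using harmonic polynomials, and in [KRV] using differential signatures. Algorithms for implicit surfaces in $\mathbb R^3$ appear in [BLV, ALV23]. In arbitrary dimension $d$ one can solve for the unknown isometry by real elimination, at a cost of $m^{O(d^2)}$ operations [BPR], although the input has only $O(m^d)$ coefficients.

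Faster methods exist for *generic* input [GHP, Br, HHH, CEMQ]. They attach a symmetric matrix to a polynomial or tensor and use its eigenvectors as a frame. This requires simple eigenvalues, which is impossible as soon as the shape has a symmetry of order at least three. Covariants of higher order have been used for such cases, for instance for meshes [MSHS] and elasticity tensors [OKDD]. The difficulty for growing $m$ is to find a small covariant that is guaranteed to carry information, and to find it quickly.

In this paper we solve the problem for all inputs and in every fixed dimension. We obtain three results.

- For a fixed compact group $K\subset O(n)$ and real forms $f,g$ of degree $m$ in $n$ variables, the set of all $h\in K$ with $f(hx)=g(x)$ can be computed deterministically in $\tilde O(m^{n-1})$ operations (Theorem 9).
- All isometries between two hypersurfaces of degree $m$ in $\mathbb R^d$ can be computed in $\tilde O(m^d)$ operations. For real algebraic sets of any codimension with $s$ linearly independent equations of degree at most $m$, the bound is $\tilde O(s^2m^d)$ (Theorem 10).
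- Congruence of hypersurfaces with integer coefficients of bitsize $\tau$ can be decided by a randomized algorithm in $\tilde O(m^d\tau)$ bit operations (Theorem 11).

For forms and hypersurfaces, these bounds match the size of the dense input up to logarithmic factors.

The main new ingredient is Theorem 4. Gaussian moments of products of derivatives of a form determine which linear differential equations, of bounded order and moderate degree, the form satisfies. These equations have only boundedly many independent solutions, while the moments can be packed into forms of half the degree. Repeating the construction produces a useful covariant of bounded size.

Several other ingredients are borrowed. Second moments of $f^2$ are used in [HHH]. The Wronskian criterion is classical [BD], and our dimension count resembles the Hamming bound for quantum codes satisfying the conditions of [KL]. Passing to the stabilizer of a covariant is the slice method (see [GHP]), and the treatment of tori by integer lattices is standard (see [BDMWW]).

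Section 2 reduces the geometric problem to a problem on forms. Section 3 proves the criterion and gives the algorithm, and Section 4 explains how the isometries are read off. The complexity is analyzed in Section 5.

## 2. Symmetries of real algebraic sets

Throughout, the dimension $d\ge 2$ is fixed. A real algebraic set $\emptyset\ne\mathcal X\subsetneq\mathbb R^d$ is given by a basis of the space $U$ of all polynomials of degree at most $m$ vanishing on it, where $m$ is large enough for $\mathcal X$ to be the zero set of $U$. We write $s=\dim U$.

By a *hypersurface of degree $m$* we mean the zero set of a squarefree polynomial of degree $m$ whose irreducible factors all change sign. Such a polynomial generates the ideal of its zero set [BCR, Theorem 4.5.1], so in this case $s=1$.

An isometry has the form $x\mapsto Qx+b$ with $Q\in O(d)$. We first remove the translation $b$ by attaching a center to $\mathcal X$.

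Give polynomials the inner product for which the monomials are orthogonal and $\|x^\alpha\|^2=\alpha!$. It is $O(d)$-invariant. We set $\deg 0=-\infty$. Let $I$ be the span of the leading forms of the elements of $U$, and let $I^\perp$ be its orthogonal complement among the polynomials of degree at most $m$. Both spaces are graded, and $U\cap I^\perp=0$. Subtracting elements of $U$, from the top degree downwards, moves any polynomial of degree at most $m$ into $I^\perp$. Hence there is a projection $\pi$ onto $I^\perp$ with kernel $U$, and it does not raise degrees.

For $\ell\in I$ put
$$T\ell=-\pi\ell,\qquad u_\ell=\ell+T\ell\in U .$$
A nonzero homogeneous $\ell\in I$ is the leading form of some $u\in U$, so $T\ell=\pi(u-\ell)$ has smaller degree than $\ell$. Thus $T=T_1+\dots+T_m$, where $T_i$ is the part that lowers the degree by $i$.

The translated space $U^c=\{u(x+c):u\in U\}$ has the same leading forms as $U$. Write $\pi_c$ and $T_i(c)$ for its maps. Let $C_0=\mathbb R^d$, and let $C_i$ be the set of points of $C_{i-1}$ that minimize the Frobenius norm $\|T_i(c)\|$. We call $C_m$ the *center* of $\mathcal X$. Finally, define the linear spaces
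$$W_i=\{v\in\mathbb R^d:\ \deg \pi\partial_vu<\deg u-i\ \text{ for all nonzero }u\in U\}.$$
The condition says that $\partial_vu$ differs from an element of $U$ by a polynomial of degree less than $\deg u-i$, so $W_i$ does not change when $U$ is translated. We have $W_0=\mathbb R^d$. If $v\in W_m$, then $\partial_vU\subset U$, so $U^v=U$ and $\mathcal X+v=\mathcal X$.

**Lemma 1.** *Each $C_i$ is a translate of $W_i$. For $c\in C_{i-1}$, the map $v\mapsto T_i(c+v)$ is affine on $W_{i-1}$, and its linear part has kernel $W_i$.*

*Proof.* We use induction on $i$. The second claim implies the first, by least squares. To prove the second, translate so that $c=0$, and let $v\in W_{i-1}$.

On $U$ write $\partial_v=A+B$, with $B=\pi\partial_v$. Then $A:U\to U$ lowers degrees by at least $1$, and $B:U\to I^\perp$ lowers them by at least $i$. From
$$\partial_v^{\,r}u=A^ru+\sum_{q=0}^{r-1}\partial_v^{\,q}BA^{r-1-q}u$$
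we get $u(x+v)=e^Au+Bu$ up to terms of degree less than $\deg u-i$.

Take $u=e^{-A}u_\ell$, with $\ell\in I$ homogeneous of degree $j$. It follows that $U^v$ contains $\ell+T\ell+Bu_\ell+w$ for some $w$ of degree less than $j-i$. Applying $\pi_v$ and taking the part of degree $j-i$ gives
$$T_i(v)\ell=T_i(0)\ell+(\pi\partial_vu_\ell)_{j-i}.\tag{1}$$
This is affine in $v$. Every $u\in U$ is a sum of elements $u_\ell$ with $\ell$ homogeneous and $\deg\ell\le\deg u$. Hence the last term of (1) vanishes for all $\ell$ exactly when $v\in W_i$. ∎

We call $\mathcal X$ *centered* if its center contains the origin. In that case, choose an orthogonal basis $\ell_1,\dots,\ell_s$ of $I$ and put
$$f_{\mathcal X}=\sum_{j=1}^s u_{\ell_j}^2/\|\ell_j\|^2 .\tag{2}$$
This polynomial does not depend on the basis. It has degree at most $2m$, and its real zero set is $\mathcal X$.

**Theorem 2.** *Let $\mathcal X,\mathcal Y$ be centered and given with the same $m$, and let $W_m$ be the space attached to $\mathcal X$. The isometry $\iota(x)=Qx+b$ maps $\mathcal Y$ onto $\mathcal X$ if and only if $b\in W_m$ and $f_{\mathcal X}(Qx)=f_{\mathcal Y}(x)$.*

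*Proof.* "$\Rightarrow$": The space of $\mathcal Y$ is $U'=U\circ\iota$, so $(U')^c=U^{\iota(c)}\circ Q$ for all $c$. Since the inner product is invariant, $\iota$ maps the center of $\mathcal Y$ onto the center of $\mathcal X$. Therefore $b=\iota(0)\in W_m$ and $U'=U\circ Q$. Invariance of the inner product now gives $f_{\mathcal Y}=f_{\mathcal X}\circ Q$.

"$\Leftarrow$": Comparing zero sets gives $Q\mathcal Y=\mathcal X$, and we know that $\mathcal X+b=\mathcal X$. ∎

**Example 1.** For the twisted cubic and $m=2$, the space $U$ is spanned by $x_1^2-x_2$, $x_1x_2-x_3$ and $x_2^2-x_1x_3$. One finds
$$\|T_1(c)\|^2=\tfrac12(4c_1^2+1)+(c_1^2+c_2^2+1)+\tfrac13(c_1^2+4c_2^2+c_3^2).$$
So the center is the origin, and
$$f_{\mathcal X}=\tfrac12(x_1^2-x_2)^2+(x_1x_2-x_3)^2+\tfrac13(x_2^2-x_1x_3)^2 .$$

Homogenizing $f_{\mathcal X}$ and $f_{\mathcal Y}$ gives two forms of degree $2m$ in $n=d+1$ variables, to be compared under $O(d)\subset O(n)$.

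## 3. Symmetry detection

Fix $n\ge2$. In this section a *group* is a closed subgroup of $O(n)$ that is defined, as a semialgebraic set, over the real algebraic numbers. For a form $f$ in $x=(x_1,\dots,x_n)$ and a matrix $a$ we write $f^a(x)=f(ax)$, so that $(f^a)^b=f^{ab}$. Given a group $K$ and real forms $f,g$ of degree $m$, we want to compute
$$\operatorname{Eq}_K(f,g)=\{h\in K: f^h=g\}.$$

We use the following standard facts [BtD].

- A compact connected Lie group is a product $H=SZ$, where $Z$ is the identity component of its center and $S=[H,H]$.
- The group $Z$ is a torus, and $S$ is connected with $S=[S,S]$.
- The group $H/Z$ is semisimple. By Weyl's dimension formula, it has only finitely many irreducible representations of each dimension.
- The matrix coefficients of any finite-dimensional representation of $H\subset O(n)$ are polynomials in the entries of $h\in H$.

### 3.1. A criterion of half the degree

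We add a matrix $y$ of $n\times n$ new variables, whose columns play the role of a moving frame. Let $\mathcal P_{a,b}$ be the space of real polynomials that are homogeneous of degree $a$ in $x$ and of degree $b$ in $y$. The group acts by $F^h(x,y)=F(hx,hy)$. Put
$$t=5^{\,n-1}\,4^{\,n^2-1}.$$

Let $\lambda$ be a vector and $\mu$ a matrix of auxiliary variables. For each monomial of degree $t$ in $\lambda$ and degree $t$ in $\mu$, consider the operator $D$ that sends $F$ to the coefficient of this monomial in
$$F(x+y\lambda,\ y+y\mu).$$
These differential operators form a finite set $\mathcal D$ that depends only on $n$. They satisfy $D(F^h)=(DF)^h$. For $m\ge t$ they map $\mathcal P_{m,2t}$ to $\mathcal P_{m-t,3t}$.

**Lemma 3.** *Let $m\ge t$, and let $F_0,\dots,F_t\in\mathcal P_{m,2t}$ be linearly independent over $\mathbb R$. Then there are $D_0,\dots,D_t\in\mathcal D$ with $\det(D_iF_j)\neq0$.*

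*Proof.* Let $\mathbb F=\mathbb R(x,y)$. Let $N_i\subset\mathbb F^{t+1}$ be the space of vectors $c$ such that $\sum_jc_j\,\partial^\delta F_j=0$ for all partial derivatives $\partial^\delta$ of order at most $i$. Differentiating these relations shows that each first partial derivative of a vector in $N_{i+1}$ lies in $N_i$.

Suppose that $N_{i+1}=N_i\ne0$. Choose a nonzero $c\in N_i$ of minimal support, with one entry equal to $1$. Its derivatives lie in $N_i$ and have smaller support, so they vanish. Then $c$ is constant, which contradicts the independence of the $F_j$. Thus the spaces $N_i$ decrease strictly until they vanish. Since $\dim N_0=t$, we have $N_t=0$.

Now suppose that $\sum_jc_j\,DF_j=0$ for all $D\in\mathcal D$. The matrix $y$ is invertible over $\mathbb F$, so Taylor's formula gives $\sum_jc_j\,\partial_x^\beta\partial_y^\gamma F_j=0$ whenever $|\beta|=|\gamma|=t$. By Euler's identity in $x$ and in $y$, the same holds whenever $|\beta|,|\gamma|\le t$. Hence $c\in N_t=0$, and the matrix $(DF_j)_{D,j}$ has rank $t+1$. ∎

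Let $\xi\in\mathbb R^n$ and $\eta\in\mathbb R^{n\times n}$ have independent standard Gaussian entries, and let $\langle\cdot,\cdot\rangle$ be the standard inner product on either space. For $F\in\mathcal P_{m,2t}$ with $m\ge t$, put $k=\lceil m/4\rceil$ and define the *moment covariants*
$$\Gamma_{D,D'}F\,(x,y)=\mathbb E\Big[DF(\xi,\eta)\;D'F(\xi,\eta)\;\langle\xi,x\rangle^{2k}\,\langle\eta,y\rangle^{2t}\Big],\qquad D,D'\in\mathcal D.\tag{3}$$
They lie in $\mathcal P_{2k,2t}$. So the degree in $x$ is roughly halved, while the degree in $y$ is unchanged. Because the Gaussian measure is invariant,
$$\Gamma_{D,D'}(F^h)=(\Gamma_{D,D'}F)^h\qquad\text{for all }h\in O(n).\tag{4}$$

**Theorem 4.** *Let $F\in\mathcal P_{m,2t}$ with $m\ge t$. If a subgroup $H\subset O(n)$ fixes all moment covariants of $F$, then the orbit $\{F^h:h\in H\}$ spans a space of dimension at most $t$.*

Note that the bound does not depend on $m$.

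*Proof.* Suppose that the orbit contains linearly independent elements $F_0,\dots,F_t$, and choose $D_0,\dots,D_t$ as in Lemma 3. For $p=(p_0,\dots,p_t)\in(\mathcal P_{k,t})^{t+1}$ consider the differential operator
$$E_p=\sum_{i=0}^tp_iD_i:\ \mathcal P_{m,2t}\longrightarrow\mathcal P_{m-t+k,\,4t}.$$

We have
$$\mathbb E\big[(E_pF)^2\big]=\sum_{i,i'}\mathbb E\big[p_i\,p_{i'}\;D_iF\;D_{i'}F\big].$$
Each product $p_ip_{i'}$ has bidegree $(2k,2t)$. Up to nonzero multinomial factors, the coefficients of (3) are the expectations of $DF\,D'F$ times all monomials of this bidegree. Hence $\mathbb E[(E_pF)^2]$ depends only on $p$ and on the moment covariants of $F$.

By (4) and the hypothesis, every $F_j$ has the same moment covariants as $F$. So $E_pF=0$ implies $\mathbb E[(E_pF_j)^2]=0$, and therefore $E_pF_j=0$, for all $j$. As $\det(D_iF_j)\neq0$, this forces $p=0$.

The linear map $p\mapsto E_pF$ is thus injective. We have $m-t+k\le5k$, and $\binom{ca+j}{j}\le c^j\binom{a+j}{j}$ for $c\ge1$. Comparing dimensions gives
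$$t+1\le\frac{\dim\mathcal P_{5k,4t}}{\dim\mathcal P_{k,t}}\le5^{\,n-1}\,4^{\,n^2-1}=t,$$
a contradiction. ∎

### 3.2. Finding a covariant of bounded size

Let $H=SZ$ be a connected group. For $X$ in its Lie algebra, let $XF$ be the derivative of $F^{\exp(\varepsilon X)}$ at $\varepsilon=0$. A connected group fixes $F$ exactly when $XF=0$ for all $X$ in a basis of its Lie algebra.

Let $\mathbb T$ be the unit circle in $\mathbb C$. Fix an isomorphism
$$z:\mathbb T^q\to Z,\qquad z(\theta)=M\operatorname{diag}(\theta^{\chi_1},\dots,\theta^{\chi_n})M^{-1},\tag{5}$$
where $\chi_i\in\mathbb Z^q$ and $M$ has algebraic entries. The *weight* of the monomial $x^\alpha$ is $\chi(\alpha)=\sum_i\alpha_i\chi_i$. Let $f_\chi$ be the complex form such that $(f_\chi)^M$ consists of the terms of $f^M$ of weight $\chi$. Then
$$(f_\chi)^{z(\theta)}=\theta^\chi f_\chi,\qquad (f^h)_\chi=(f_\chi)^h\quad(h\in H),\qquad \overline{f_\chi}=f_{-\chi}.$$

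For a function $\varphi$ on $H$ and $a\in H$, write $\varphi^a(h)=\varphi(ah)$.

**Lemma 5.** *There is an integer $e$, depending only on $H$, with the following property. Let $F(x,y)$ be a real polynomial that is fixed by $Z$ and whose $H$-orbit spans a space of dimension at most $\dim\mathcal P_{t,2t}$. Then, for every real point $w=(x_0,y_0)$, the function $h\mapsto F^h(w)$ agrees on $H$ with a polynomial of degree at most $e$ in the entries of $h$.*

*Proof.* The function is a matrix coefficient of a representation of $H/Z$ of bounded dimension. Only finitely many irreducible representations can occur in it, and their matrix coefficients are polynomials. ∎

Let $R_H$ be the finite-dimensional space of real polynomial functions of degree at most $e$ on $H$. It is stable under $\varphi\mapsto\varphi^a$. Fix nodes $h_1,\dots,h_r\in H$ with algebraic entries, such that evaluation at the nodes identifies $R_H$ with $\mathbb R^r$.

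Suppose that $S$ does not fix $f$. We construct two functions $\varphi_f,\varphi_g\in R_H$ as follows.

**Procedure `Descend`$(H,f,g)$**

1. Choose a weight $\chi$ such that $S$ does not fix $f_\chi$. Put $F=f_\chi f_{-\chi}\langle y,y\rangle^t$ and $G=g_\chi g_{-\chi}\langle y,y\rangle^t$.
2. While $F$ has degree at least $t$ in $x$ and some $\Gamma_{D,D'}F$ is not fixed by $H$, replace $(F,G)$ by $(\Gamma_{D,D'}F,\ \Gamma_{D,D'}G)$ for one such pair $D,D'$.
3. Choose an integer point $w$ such that $(XF)(w)\ne0$ for some $X$ in the Lie algebra of $H$.
4. Return the functions $\varphi_f,\varphi_g\in R_H$ whose values at the nodes are $F^{h_i}(w)$ and $G^{h_i}(w)$.

**Theorem 6.** *The procedure is well defined, and its loop runs $O(\log m)$ times. The function $\varphi_f$ is not constant. Every $h\in\operatorname{Eq}_H(f,g)$ satisfies $\varphi_f^{\,h}=\varphi_g$.*

*Proof.* A suitable weight exists because $f=\sum_\chi f_\chi$. The initial $F$ lies in $\mathcal P_{2m,2t}$ and is fixed by $Z$.

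We claim that it is not fixed by $S$. Otherwise $(f_\chi)^\sigma$ would divide $f_\chi f_{-\chi}\neq 0$ for every $\sigma\in S$. There are finitely many divisors up to scalars, and $S$ is connected, so $S$ would preserve the line $\mathbb Cf_\chi$. Since $S=[S,S]$, it would act trivially on this line, contrary to the choice of $\chi$.

By (4) and the choice made in the loop, $F$ remains fixed by $Z$ and not fixed by $H$. Each pass multiplies its degree in $x$ by at most $2/3$. When the loop stops, either this degree is less than $t$, or Theorem 4 applies. In both cases the orbit of $F$ spans a space of dimension at most $\dim\mathcal P_{t,2t}$.

As $H$ does not fix $F$, the point $w$ exists. By Lemma 5, the equality $\varphi_f(h)=F^h(w)$ holds for all $h\in H$, and not just at the nodes. This function is nonconstant because $(XF)(w)\neq0$.

Finally, let $f^h=g$ with $h\in H$. Then $G=F^h$ initially, and by (4) also after each pass. Therefore $\varphi_g(h_i)=F^{hh_i}(w)=\varphi_f^{\,h}(h_i)$ at every node. ∎

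### 3.3. The complete algorithm

In a finite-dimensional representation of a compact Lie group, the stabilizers of vectors fall into finitely many conjugacy classes [Mo]. So we can fix nonconstant functions $\psi_1,\dots,\psi_\nu\in R_H$, with stabilizers $L_1,\dots,L_\nu$, such that the stabilizer of every nonconstant $\varphi\in R_H$ is conjugate in $H$ to some $L_i$.

This requirement on $(\psi_1,\dots,\psi_\nu)$ is semialgebraic over the real algebraic numbers. We may therefore take the $\psi_i$ with algebraic coordinates, and then the $L_i$ are groups in our sense. They are proper closed subgroups of the connected group $H$, so $\dim L_i<\dim H$.

**Lemma 7.** *There are $i$ and $a\in H$ such that $\varphi_f^{\,a}$ has stabilizer $L_i$. If no $b\in H$ satisfies $\varphi_g^{\,b}=\varphi_f^{\,a}$, then $\operatorname{Eq}_H(f,g)=\emptyset$. Otherwise, for any such $b$,*
$$\operatorname{Eq}_H(f,g)=a\,\operatorname{Eq}_{L_i}(f^a,g^b)\,b^{-1}.$$

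*Proof.* If $L$ is the stabilizer of $\varphi_f$, then $a^{-1}La$ is the stabilizer of $\varphi_f^{\,a}$. This gives the first claim.

Let $h\in\operatorname{Eq}_H(f,g)$. By Theorem 6, the element $b=h^{-1}a$ has the required property, which gives the second claim. For any $b$ with this property, $l=a^{-1}hb$ satisfies
$$(\varphi_f^{\,a})^l=\varphi_g^{\,b}=\varphi_f^{\,a},\qquad (f^a)^l=g^b .$$
So $l\in\operatorname{Eq}_{L_i}(f^a,g^b)$. The reverse inclusion is immediate. ∎

**Algorithm `Equiv`$(K,f,g)$**

**Require:** A group $K\subset O(n)$ and real forms $f,g$ of degree $m$.
**Ensure:** The set $\operatorname{Eq}_K(f,g)$.

1. Let $H=SZ$ be the identity component of $K$. If $K\ne H$, let $c_j H$ be the cosets, and return the union of the sets $c_j\cdot$`Equiv`$(H,f^{c_j},g)$.
2. If $S$ fixes $f$, return $S\cdot\operatorname{Eq}_Z(f,g)$, computed as in Section 4.
3. Compute $\varphi_f,\varphi_g$ by `Descend`$(H,f,g)$.
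4. Find $i,a,b$ as in Lemma 7. If there is no $b$, return $\emptyset$.
5. Return $a\cdot$`Equiv`$(L_i,f^a,g^b)\cdot b^{-1}$.

Steps 1 and 2 are correct by the definition of $\operatorname{Eq}$, and Steps 3–5 by Lemma 7. The dimension drops in Step 5, so the groups that can occur form a finite tree that depends only on $K$. Their coset representatives, Lie algebras, isomorphisms (5), spaces $R_H$ and nodes are constants of the algorithm. None of them depends on $m$, $f$ or $g$.

## 4. Determining the symmetries

It remains to treat the torus in Step 2. This is where symmetries of large order are found.

**Lemma 8.** *From $f^M$ and $g^M$ one can decide in $\tilde O(m^{n-1})$ operations whether $\operatorname{Eq}_Z(f,g)$ is empty. If it is not, one obtains a monomial change of coordinates on $\mathbb T^q$, positive integers $e_1,\dots,e_\rho$ with $\rho\le q$, and $c_1,\dots,c_\rho\in\mathbb T$ such that, in the new coordinates,*
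$$\operatorname{Eq}_Z(f,g)=\{z(\theta):\ \theta_j^{\,e_j}=c_j\ \text{ for }j=1,\dots,\rho\}.$$

*Proof.* The forms $f^M$ and $g^M$ must contain the same monomials. If they do, then $f^{z(\theta)}=g$ is equivalent to the equations
$$\theta^{\chi(\alpha)}=(g^M)_\alpha/(f^M)_\alpha,$$
one for each of these monomials $x^\alpha$. A unimodular transformation of the exponent vectors, applied multiplicatively to the right-hand sides, gives an equivalent system.

We process the equations one at a time. We store at most $q$ equations equivalent to those seen so far. Their exponents are the Hermite normal form basis of the lattice $\Lambda$ generated by the exponents seen so far. Since $\Lambda$ is generated by vectors of length $O(m)$, its covolume and the entries of this basis are $m^{O(1)}$, by Cramer's rule.

If a new exponent lies in $\Lambda$, we check that its equation follows from the stored ones. Otherwise we append it and recompute the Hermite form, checking that a zero row, if one appears, has right-hand side $1$. A failed check means that there is no solution. The integer matrices involved have bounded size, and their entries have $(\log m)^{O(1)}$ bits. With repeated squaring, each equation therefore costs $(\log m)^{O(1)}$ operations.

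A final Smith normal form gives the equations $\theta_j^{\,e_j}=c_j$. They have a solution in $\mathbb T^q$ exactly when all $|c_j|=1$. ∎

For later use, note that the stored system changes only $O(\log m)$ times. Indeed, each change raises the rank of $\Lambda$ or at least halves its covolume.

The output of `Equiv` is thus a disjoint union of boundedly many sets of the form
$$a\cdot S\cdot\{z(\theta):\ \theta_j^{\,e_j}=c_j\ \text{ for }j=1,\dots,\rho\}\cdot b^{-1}.\tag{6}$$
This is what we mean by *computing* $\operatorname{Eq}_K(f,g)$. Individual elements are obtained by taking roots of the $c_j$. For $g=f$ we obtain the symmetry group of $f$. It is finite exactly when $S$ is trivial and $\rho=q$ in every piece, and then its order is the sum of the products $e_1\cdots e_\rho$ over the pieces.

**Example 2.** Identify $\mathbb R^4$ with $\mathbb C^2$, let $Z$ be the torus acting by $(\zeta_1,\zeta_2)\mapsto(\theta_1\zeta_1,\theta_2\zeta_2)$, and take
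$$f=g=\operatorname{Re}\big(\zeta_1^{m-1}\zeta_2+\zeta_2^m\big),\qquad m\ge 2 .$$
The equations are $\theta_1^{m-1}\theta_2=1$ and $\theta_2^m=1$, which define a cyclic group of order $m(m-1)$. Every nonzero vector of the lattice generated by $(m-1,1)$ and $(0,m)$ has length at least $m-1$. Hence, for large $m$, a covariant of $f$ with values in a fixed representation is fixed by all of $Z$. This shows that covariants of bounded size cannot replace Step 2.

## 5. Performance

### 5.1. Complexity

An *operation* is an addition, subtraction, multiplication, division or comparison in the ordered field generated by the input coefficients, for instance $\mathbb Q$. The notation $\tilde O$ hides logarithmic factors, and the implied constants depend on the dimension and the group.

The algorithm adjoins boundedly many real roots of polynomials of bounded degree. Arithmetic and sign tests in the resulting extension take $O(1)$ operations each, using Thom encodings [BPR]. Complex numbers are treated as pairs of real numbers.

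We use the fact that multiplication, Taylor shift and evaluation at $O(m)$ points take $\tilde O(m)$ operations for univariate polynomials of degree $m$ [GG]. This has two consequences for forms of degree $O(m)$ in $n$ variables.

- A product takes $\tilde O(m^{n-1})$ operations, by setting $x_n=1$ and using Kronecker substitution.
- An invertible substitution $f\mapsto f^a$ takes $\tilde O(m^{n-1})$ operations. Indeed, $a$ is a product of boundedly many permutation, diagonal and elementary matrices, and $x_i\mapsto x_i+cx_j$ amounts to $O(m^{n-2})$ Taylor shifts.

**Theorem 9.** *Fix $n\ge2$ and a compact group $K\subset O(n)$ defined over the real algebraic numbers. For any real forms $f,g$ of degree $m$ in $n$ variables, Algorithm `Equiv` computes $\operatorname{Eq}_K(f,g)$ deterministically in $\tilde O(m^{n-1})$ operations.*

*Proof.* The number of recursive calls is bounded in terms of $K$, so it suffices to bound one call. Put $N=m^{n-1}$.

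*Steps 1 and 5.* These need boundedly many linear substitutions, which take $\tilde O(N)$ operations.

*Step 2.* Each derivative $Xf$ takes $O(N)$ operations. The rest consists of two substitutions and Lemma 8.

*Step 3.* We follow the procedure `Descend`. For $\chi$ we take the weight of any monomial of $(Xf)^M$, where $X$ is a basis element of the Lie algebra of $S$ with $Xf\ne0$. The initial $F$ and $G$ then need boundedly many substitutions and products.

Consider a pass of the loop in which $F$ has degree $m'$ in $x$, and put $k=\lceil m'/4\rceil$. The set $\mathcal D$ and the number of monomials in $y$ are bounded. So all products $DF\,D'F$ take $\tilde O((m')^{n-1})$ operations.

Let $P(x)=\sum_\beta P_\beta x^\beta$ be the coefficient of a monomial in $y$ in such a product. To evaluate (3), we need the numbers
$$\mathbb E[P(\xi)\xi^\alpha]=\sum_\beta P_\beta\,\omega_{\alpha+\beta},\qquad|\alpha|=2k .$$
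Here $\omega_\gamma=\mathbb E[\xi^\gamma]$ equals $\prod_i(\gamma_i-1)!!$ if all $\gamma_i$ are even, and is zero otherwise. These numbers are the coefficients of $x^\alpha$ in
$$\Big(\sum_\beta P_\beta x^{-\beta}\Big)\Big(\sum_{|\gamma|=2(m'-t)+2k}\omega_\gamma x^\gamma\Big).$$
After multiplication by a monomial, this is a single product of forms of degree $O(m')$. The pass therefore takes $\tilde O((m')^{n-1})$ operations, including the invariance tests and the update of $G$. The degrees decrease geometrically, so the whole loop takes $\tilde O(N)$ operations.

To find $w$, assign the variables of the nonzero polynomial $XF$ one at a time. Regard it as a polynomial in the remaining variables, and pick a nonzero coefficient. This coefficient is a univariate polynomial of degree $O(m)$, so one of the first $O(m)$ integers is not a root. Find such an integer by multipoint evaluation and substitute it. The number of terms never grows, so this takes $\tilde O(N)$ operations. The evaluations at the nodes take $O(N)$ operations.

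*Step 4.* This is a semialgebraic problem of fixed size in the coordinates of $\varphi_f$ and $\varphi_g$. Cylindrical algebraic decomposition solves it in $O(1)$ operations, and returns $a,b$ in an extension of bounded degree [BPR]. ∎

**Theorem 10.** *Fix $d$. Let $\mathcal X,\mathcal Y\subset\mathbb R^d$ be real algebraic sets given as in Section 2, each by $s$ polynomials of degree at most $m$. The set of all isometries mapping $\mathcal Y$ onto $\mathcal X$, and in particular the symmetry group of $\mathcal X$, can be computed deterministically in $\tilde O(s^2m^d)$ operations. For hypersurfaces of degree $m$ the bound is $\tilde O(m^d)$.*

*Proof.* Use Gaussian elimination with the monomials ordered by degree, followed by orthogonalization and reduction of the lower terms. In $O(s^2m^d)$ operations this yields a homogeneous orthogonal basis $\ell_j$ of $I$, the polynomials $u_{\ell_j}$, and the polynomials $\pi\partial_{x_i}u_{\ell_j}$. The coefficients of the latter give $O(sm^d)$ linear conditions in $d$ unknowns, from which we obtain all the spaces $W_i$.

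If $W_i=W_{i-1}$, then $C_i=C_{i-1}$. For each of the at most $d$ other indices, in increasing order, we solve the least squares problem given by (1), translate a minimizer to the origin, and recompute the above data. A translation takes $\tilde O(sm^d)$ operations, and so does the sum (2).

Theorem 2, together with Theorem 9 for $n=d+1$ and $K=O(d)$, now gives all the isometries. ∎

### 5.2. Bit complexity

The numbers handled by `Equiv` can become large. For the decision problem, this is avoided by working modulo a prime.

**Theorem 11.** *Fix $d$. Congruence of two hypersurfaces of degree $m$ in $\mathbb R^d$, with integer coefficients of bitsize at most $\tau$, can be decided with error probability at most $1/3$ in $\tilde O(m^d\tau)$ bit operations.*

*Proof.* We first remove the use of the order of $\mathbb R$. Apart from Step 4 and the test $|c_j|=1$ in Lemma 8, the algorithm of Theorem 10 uses only field operations and zero tests.

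In Step 4, each entry of $a$ and $b$ is a semialgebraic function of $(\varphi_f,\varphi_g)$. Describe its graph by sign conditions on polynomials $P(\varphi_f,\varphi_g,u)$. Then the entry is a root of one of these polynomials that does not vanish identically in $u$, since otherwise the graph would contain a vertical segment. These polynomials form a fixed finite list.

Modify the algorithm as follows. In Step 4, try every $i$ and all $a,b\in O(d,\mathbb C)$ whose entries are among the complex roots just described. Abandon a branch if an object it searches for does not exist. Omit the test $|c_j|=1$, and answer "congruent" if some branch ends with a consistent system in Lemma 8. There are boundedly many branches, and each has the cost computed above.

One of the choices in Step 4 is always the original one, so congruent inputs are accepted. Conversely, an accepting branch yields $Q\in O(d,\mathbb C)$ with $f_{\mathcal X}\circ Q=f_{\mathcal Y}$. Polynomial invariants of $O(d)$ are invariant under its Zariski closure $O(d,\mathbb C)$, and they separate the real orbits of the compact group $O(d)$. So $Q$ can be chosen real, and the modified algorithm is correct.

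All its numbers lie in a number field of bounded degree. Each of the $m^{O(1)}$ numbers that are tested, inverted or adjoined arises from the input in $O(\log m)$ stages. A stage is one of the following:

- a step of the centering, or the formation of (2);
- a linear substitution;
- one of the steps of `Descend`, counting each pass of the loop separately;
- an extraction of roots of bounded degree;
- the formation or check of an equation, or a change of the stored system, in Lemma 8.

Apart from root extractions, each stage evaluates rational functions in $m^{O(1)}$ variables whose degrees and coefficient bitsizes are at most $2^{(\log m)^{O(1)}}$. A root extraction increases a bound on the heights by a constant factor. Hence all these numbers have logarithmic Weil height at most $\tau\,2^{(\log m)^{O(1)}}$.

It follows that the nonzero ones are units at every place above $p$, for all but $\tau\,2^{(\log m)^{O(1)}}$ primes $p$. With high probability, a random prime with $O(\log\tau)+(\log m)^{O(1)}$ bits avoids the exceptions.

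For such a prime, run the modified algorithm in an extension of $\mathbb F_p$ of bounded degree. The roots of each reduced polynomial are the reductions of its roots, because its leading coefficient is a unit. All zero tests have the same outcome as in characteristic zero, so the answer is the same. Generating $p$, finding roots, and each field operation take $(\log m\tau)^{O(1)}$ bit operations, with high probability [GG]. Reducing the input takes $\tilde O(m^d\tau)$. ∎

### 5.3. An observation on similarities

Theorem 10 also holds for similarities $\iota(x)=\kappa Qx+b$ with $\kappa>0$. If $U'=U\circ\iota$, then the maps of $U'$ satisfy $\|T_i'(c)\|=\kappa^{-i}\|T_i(\iota(c))\|$. So similarities preserve centers, and we may assume that both sets are centered.

If $T=0$, then $\mathcal X$ is a cone and $\kappa$ is arbitrary. Otherwise let $e=\gcd\{i:T_i\ne0\}$. The ratios $\|T_i\|^2/\|T_i'\|^2=\kappa^{2i}$ determine $\kappa^e$, by the Euclidean algorithm and one square root. From $\kappa^e$ we obtain the maps $\kappa^{-i}T_i$ of the rescaled set $\kappa^{-1}\mathcal X$, and we apply Theorem 10 to this set and $\mathcal Y$.

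### 5.4. Comparison to previous methods

General elimination takes $m^{O(d^2)}$ operations, so its exponent, measured against the size of the input, grows with the dimension. In Theorem 10 that exponent is $1$ for hypersurfaces. In any codimension the cost is at most cubic in $\binom{m+d}{d}$, up to logarithmic factors. We know of no earlier quasi-linear worst-case bound, even for surfaces in $\mathbb R^3$.

Unlike [LR, ALV19, BLV, ALV23], the method is not tied to dimension two or three. Unlike [GHP, Br, HHH, CEMQ], it needs no genericity assumption, and it covers inputs with large or infinite symmetry groups.

The advantage is asymptotic, however. The constant $t$ is enormous even for $d=3$, and we have not implemented the algorithm. For the degrees met in practice, the earlier methods remain preferable where they apply.

## 6. Conclusion

We have shown that, in any fixed dimension, finding all Euclidean symmetries of an algebraic hypersurface costs essentially as many operations as reading its equation. Moment covariants reduce the problem to one for a torus, and the torus is handled by integer lattices.

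Three questions remain. First, a much smaller $t$ in Theorem 4 could make the descent practical. Second, the proof uses an invariant positive definite inner product, so it does not decide whether affine or projective equivalence can be tested in quasi-linear time. Third, our results concern exact input. A quantitative form of Theorem 4 would be a step towards approximate symmetries, a problem raised for parametric curves in [AHM].
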